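\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper, centering, scale=0.75]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[breaklinks,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title[Brouwer degree without the maximum principle]{Brouwer degree for Kazdan-Warner equations on a finite graph without the maximum principle}
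\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Wang bounded the solutions of the Kazdan-Warner equation on a connected finite graph and computed its Brouwer degree. We replace the Laplacian by the gradient of an arbitrary convex energy of growth $o(e^{\norm{u}})$, a rate that cannot be improved. For noncritical data we prove an a priori bound and express the degree through the Euler characteristic of a simplicial complex. For linear operators that annihilate constants and have equal kernel and cokernel, we show that a uniform bound and the degree formula hold exactly when the principal minors not forced to vanish are positive. We also study critical data. As applications, we obtain the degree of Toda systems with sign-changing coefficients, and a formula of Chen-Lin type for the mean curvature operator of a graph.
\end{abstract}

\maketitle

\section{Introduction}

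On a closed Riemann surface $\Sigma$, the problem of prescribing Gaussian curvature leads to the equation $-\Delta u=he^u-f$ of Kazdan and Warner \cite{KW}. Suppose that $h>0$ and that the integral of $f$ lies in $(8k\pi,8(k+1)\pi)$ for an integer $k\geq0$. Chen and Lin \cite{CL} showed that the associated mean field equation has Leray-Schauder degree
\begin{align}\label{eq:CL}
\binom{k-\chi(\Sigma)}{k}.
\end{align}
Malchiodi \cite{Mal} interpreted this number as $1-\chi(\Sigma_k)$, where the space $\Sigma_k$ of formal barycenters describes the ways in which the energy can tend to $-\infty$.

On a connected finite graph $G=(V,E)$, the equation
\begin{align}\label{eq:KW}
-\Delta u=he^u-c
\end{align}
was studied with variational methods by Grigor'yan, Lin and Yang \cite{GLY}, who also considered higher order operators. Ge \cite{Ge} studied solvability for the $p$-Laplacian. Sun and Wang \cite[Theorems 2.1 and 2.3]{SW} proved that, under sign conditions necessary for solvability, the solutions of \eqref{eq:KW} are bounded and the Brouwer degree is
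\begin{align}\label{eq:SW}
d_{h,c}=\begin{cases}
-1,&c\geq0,\\
1,&c<0,\ \max_Vh\leq0,\\
0,&c<0,\ \max_Vh>0.
\end{cases}
\end{align}
Their method has since been applied to Chern-Simons Higgs models \cite{LSY}, also with the $p$-Laplacian \cite{LGW}, to the sinh-Gordon equation \cite{Sun}, to other nonlinearities \cite{Yu}, and to $(-\Delta)^s$ with $0<s<1$ and $c<0$ \cite{LSZ}. The closest work to ours is that of Hua, Sun and Wang \cite{HSW}. They replaced $he^u$ by $\sum_{j=1}^rh_je^{ju}$ and computed the degree except when $c=\int_Vh_1\dif\mu=0$. In all these computations the operator obeys the maximum principle.

We ask for which operators such a theorem holds, and what takes the place of \eqref{eq:SW}. Our answers are as follows.
\begin{itemize}
\item The maximum principle can be replaced by convexity of the energy. For noncritical data the degree is given by the Euler characteristic of a simplicial complex on $\set{h>0}$, which plays the part of $\Sigma_k$. Every finite complex occurs. For the mean curvature operator of a complete graph the degree has the form \eqref{eq:CL}, up to sign.
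\item For linear operators, symmetric or not, the exact condition is positivity of principal minors. In particular, if the kernel and cokernel consist of the constants, then a uniform a priori bound and \eqref{eq:SW} hold if and only if all proper principal minors are positive.
\item For these linear operators we give an a priori bound of optimal order, and we prove that the solution set is finite even for critical data. This settles the case excluded in \cite{HSW}.
\end{itemize}
For critical data and kernels of dimension at least two we do not obtain a general formula. We show instead that no formula in terms of the signs of $h$ exists, since the degree can then count the positive roots of a polynomial.

Some of the tools come from other subjects. We deform the equation to an obstacle problem, using Minty's parametrization of a monotone graph and the piecewise linear maps of complementarity theory \cite{CPS}. Our conditions on minors are variants of Ingleton's adequacy \cite{Ing}. For monotone nonlinearities, which correspond to $h\leq0$, the relevance of principal minors goes back to Sandberg and Willson \cite{SaW}. The combination of Ax's theorem with curve selection, which gives finiteness, has been used for Gaussian mixtures; see Am\'endola and Rodriguez \cite{AR} and the work of Wang described there.

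Section \ref{sec:main} contains the setting and the statements, and Section \ref{sec:pre} some auxiliary facts. We prove the a priori estimates in Section \ref{sec:blowup}, compute the degree in Section \ref{sec:degree}, and give the applications in Section \ref{sec:existence}. We pass to subsequences without changing notation, and $C$ may vary from line to line.

\section{Settings and Main results}\label{sec:main}

Let $V$ be a nonempty finite set with a positive measure $\mu$. For $u,v\in\R^V$ put
\begin{align*}
\ip{u}{v}=\int_Vuv\dif\mu=\sum_{x\in V}u(x)v(x)\mu_x,\qquad\norm{u}=\max_V\abs{u}.
\end{align*}
If $V$ is the vertex set of a connected graph $G=(V,E)$ with symmetric positive edge weights $\omega_{xy}$, then $\Delta u(x)=\mu_x^{-1}\sum_{y}\omega_{xy}(u(y)-u(x))$. We replace $-\Delta$ by a map $A:\R^V\to\R^V$ and study
\begin{align}\label{eq:main}
Au=g(\cdot,u)-f,\qquad g(x,t)=\sum_{j=1}^rh_j(x)e^{\alpha_jt},
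\end{align}
where $f,h_j\in\R^V$ and $1=\alpha_1<\dots<\alpha_r$ are real numbers. Let $h(x)$ be the last nonzero number among $h_1(x),\dots,h_r(x)$, and let $h(x)=0$ if there is none. Put
\begin{align*}
W=\set{h\neq0},\qquad V_+=\set{h>0}.
\end{align*}
For $r=1$, \eqref{eq:main} is the Kazdan-Warner equation $Au=he^u-f$.

We consider two classes of operators.
\begin{enumerate}
\item[(C)] $A$ is the gradient, with respect to $\ip{\cdot}{\cdot}$, of a convex $C^1$ function $\E$ with $\E(u)=o(e^{\norm{u}})$ as $\norm{u}\to\infty$.
\item[(L)] $A$ is linear and its range is $N^\perp$, where $N=\ker A$.
\end{enumerate}
Every self-adjoint operator satisfies (L). Under (L), call $T\subseteq V$ \emph{free} if no nonzero element of $N$ is supported in $T$. Let $A_T$ be the principal submatrix indexed by $T$, with $\det A_\emptyset=1$. If $T$ is not free, then $\det A_T=0$. We distinguish two subclasses.
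\begin{enumerate}
\item[(L1)] (L) holds and $\det A_T\neq0$ for every free $T$.
\item[(L2)] (L) holds and $\det A_T>0$ for every free $T$.
\end{enumerate}
When $N$ consists of the constants, the free sets are the proper subsets of $V$.

For $S\subseteq W$ let $O_S=\set{v\in\R^V:v\leq0\text{ on }W,\ v=0\text{ on }S}$, and define
\begin{align*}
\gamma(v)=\sup_{u\in\R^V}\ip{Au+f}{v},\qquad\lambda(S)=\inf\set{\gamma(v):v\in O_S,\ \norm{v}=1},
\end{align*}
with $\inf\emptyset=+\infty$. Under (L) we have simply
\begin{align}\label{eq:gamma}
\gamma(v)=\ip{f}{v}\ \text{ for }v\in N,\qquad\gamma(v)=+\infty\ \text{ for }v\notin N.
\end{align}
We call $f$ \emph{noncritical} if $\lambda(S)\neq0$ for all $S\subseteq W$. For \eqref{eq:KW} with $h\not\equiv0$,
\begin{align}\label{eq:lambda}
\lambda(\emptyset)=-c\mu(V),\qquad\lambda(S)=+\infty\ \text{ for }S\neq\emptyset,
\end{align}
so the only critical value is $c=0$.

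We begin with the a priori estimates.

\begin{theorem}\label{main:bound}\leavevmode
\begin{enumerate}[$(1)$]
\item Assume {\rm(C)} or {\rm(L1)}, and let $f$ be noncritical. Then the solutions of \eqref{eq:main} are bounded, uniformly under small changes of $f$.
\item Assume {\rm(L1)}. There is a constant $C$, depending only on $A$ and $\mu$, such that for all $h$ and all noncritical $f$, every solution of $Au=he^u-f$ satisfies
\begin{align}\label{eq:sharp}
\norm{u}\leq C\Big(1+\norm{f}+\max_W\abs{\ln\abs{h}}+\ln\frac1\delta\Big),\qquad\delta=\min_{S\subseteq W}\min\set{1,\abs{\lambda(S)}}.
\end{align}
\item Assume {\rm(L1)}, and let $V\setminus W$ be free. Then \eqref{eq:main} has finitely many solutions for every $f$, critical or not.
\end{enumerate}
\end{theorem}

Freeness is needed in (3), since otherwise every solution lies on a line of solutions.

If $F$ is a continuous self-map of a finite dimensional space with bounded zero set, we write $\deg F$ for its Brouwer degree at $0$ on a large ball; see \cite[Chapter 3]{Chang}. The self-map of $\R^\emptyset$ has degree $1$. Put
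\begin{align*}
F_{g,f}(u)=Au+f-g(\cdot,u),\qquad d_{g,f}=\deg F_{g,f},
\end{align*}
and write $F_{h,f}$ and $d_{h,f}$ when $r=1$. Since $\lambda$ is nondecreasing in $S$, the family
\begin{align*}
K=\set{S\subseteq V_+:\lambda(S)<0}
\end{align*}
is a simplicial complex, possibly without any face. Its reduced Euler characteristic is $\tilde\chi(K)=\sum_{S\in K}(-1)^{\abs{S}-1}$. Our main result is the following formula.

\begin{theorem}\label{main:degree}
Assume {\rm(C)} or {\rm(L2)}, and let $f$ be noncritical. Then
\begin{align}\label{eq:degree}
d_{g,f}=\sum_{S\subseteq V_+,\ \lambda(S)>0}(-1)^{\abs{S}}.
\end{align}
In particular, $d_{g,f}=\tilde\chi(K)$ whenever $V_+\neq\emptyset$.
\end{theorem}

If $f=c\neq0$ and \eqref{eq:lambda} holds, then \eqref{eq:degree} becomes
\begin{align}\label{eq:scalar}
d_{g,c}=\one_{\set{c<0}}-\one_{\set{V_+\neq\emptyset}}.
\end{align}
For $A=-\Delta$ this is the formula of \cite{SW} and \cite{HSW} for $c\neq0$.

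The growth condition in (C) is optimal (Example \ref{eg:growth}). In the linear case the hypotheses are necessary in the following sense.

\begin{theorem}\label{main:converse}
Assume {\rm(L)}, $A1=0$ and $r=1$.
\begin{enumerate}[$(1)$]
\item Each of the conclusions of Theorem \ref{main:bound}$(2)$ and $(3)$, required for all the data allowed there, is equivalent to {\rm(L1)}.
\item Both \eqref{eq:sharp} and \eqref{eq:degree} hold for all $h$ and all noncritical $f$ if and only if {\rm(L2)} holds. For self-adjoint $A$, this means that $A$ is positive semi-definite.
\end{enumerate}
\end{theorem}

We turn to critical data. Suppose that (L1) holds and that $N$ consists of the constants. By the contraction principle, for every sufficiently negative $\tau$ there is a unique pair $(w_\tau,\beta(\tau))\in\R^V\times\R$ with
\begin{align}\label{eq:beta}
Aw_\tau=g(\cdot,\tau+w_\tau)-\beta(\tau),\qquad\int_Vw_\tau\dif\mu=0,\qquad\norm{w_\tau}\leq1,
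\end{align}
and it depends continuously on $\tau$. We also consider the following class.
\begin{enumerate}
\item[(H)] $A$ satisfies (C) or (L2) and is positively homogeneous of some degree $q>0$. Moreover $A(u+t)=Au$ for $t\in\R$, $\int_VAu\dif\mu=0$, and $\ip{Au}{u}>0$ for nonconstant $u$.
\end{enumerate}
It contains $-\Delta_p$ for all $p>1$ and $(-\Delta)^s$ for all $s>0$. It also contains the Laplacian of a strongly connected directed graph, with $\mu$ the invariant measure.

\begin{theorem}\label{main:flat}
Let $W\neq\emptyset$.
\begin{enumerate}[$(1)$]
\item Assume {\rm(L1)}, and let $N$ consist of the constants. Then $\beta$ has a constant sign $\epsilon\in\set{-1,1}$ near $-\infty$, and $d_{g,0}=d_{g,-\epsilon}$.
\item Assume {\rm(H)}. For every $c\in\R$ the solutions of $Au=he^u-c$ are bounded, and
\begin{align*}
d_{h,c}=\begin{cases}
-1,&\max_Vh>0,\text{ and either }c>0\text{ or }c=0>\int_Vh\dif\mu,\\
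1,&\max_Vh\leq0\text{ and }c<0,\\
0,&\text{otherwise}.
\end{cases}
\end{align*}
\end{enumerate}
\end{theorem}

\begin{rem}
Integrating \eqref{eq:beta} shows that $\epsilon=\sgn\int_Vh_1\dif\mu$ if this integral is nonzero. For integer exponents, the implicit function theorem shows that $\beta$ is a convergent power series in $e^\tau$. By (1) this series is not zero, and $\epsilon$ is the sign of its first nonzero coefficient. Together with \eqref{eq:scalar}, this gives the degree in the case excluded in \cite{HSW}.
\end{rem}

For a two-dimensional kernel, the critical degree depends on much finer information.

\begin{theorem}\label{main:roots}
Let $V=\set{-\ell,\dots,\ell}$ with $\ell\geq1$ and $\mu\equiv1$, and let $A$ be the gradient of
\begin{align*}
\E(u)=\frac12\sum_{\abs{j}<\ell}\big(u(j-1)-2u(j)+u(j+1)\big)^2.
\end{align*}
Suppose that $h(\pm\ell)<0<\max_Vh$, and that $H(b)=\sum_jh(j)e^{jb}$ has exactly $2k$ real zeros, all simple. Then $d_{h,0}=k-1$.
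\end{theorem}

For instance, take $H(b)=-\prod_{i=1}^\ell(e^b-s_i+e^{-b})$ with distinct $s_i\in(0,\infty)\setminus\set{2}$. The signs of $h$ always alternate in the same way, while $k$ is the number of $s_i>2$. So $d_{h,0}$ takes $\ell+1$ values on a single sign pattern.

We state two applications of Theorem \ref{main:degree}. The first includes the Toda systems of all simple Lie algebras.

\begin{cor}\label{cor:toda}
Let $G$ be a connected finite graph. Let $B=(b_{ij})$ be a real $k\times k$ matrix such that $DB+B^TD$ is positive definite for some positive diagonal matrix $D$. If $h_i\not\equiv0$ and $c_i\neq0$ for all $i$, then the solutions of
\begin{align}\label{eq:toda}
-\Delta u_i=\sum_{j=1}^kb_{ij}\left(h_je^{u_j}-c_j\right),\qquad i=1,\dots,k,
\end{align}
are bounded, and the degree of the system is $\prod_{i=1}^k\left(\one_{\set{c_i<0}}-\one_{\set{\max_Vh_i>0}}\right)$. In particular, if all $c_i$ are positive, then \eqref{eq:toda} is solvable if and only if every $h_i$ is positive somewhere.
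\end{cor}

The second concerns the mean curvature operator
\begin{align}\label{eq:mc}
Au(x)=\frac1{\mu_x}\sum_y\omega_{xy}\frac{u(x)-u(y)}{\sqrt{1+(u(x)-u(y))^2}}.
\end{align}
Let $\omega(\partial T)$ be the total weight of the edges leaving $T$. For $S\subseteq V$ define the Cheeger constant $\mathfrak{c}(S)=\inf\set{\omega(\partial T)/\mu(T):\emptyset\neq T\subseteq V\setminus S}$.

\begin{cor}\label{cor:mc}
Let $A$ be given by \eqref{eq:mc}, let $h$ vanish nowhere, and let $c$ differ from all the numbers $\mathfrak{c}(S)$. Then
\begin{align*}
d_{h,c}=\sum_{S\subseteq V_+,\ \mathfrak{c}(S)>c}(-1)^{\abs{S}}.
\end{align*}
Suppose moreover that $G$ is complete with $\omega\equiv1$ and $\mu\equiv1$, that $V_+\neq\emptyset$, and that $c\in(k,k+1)$ for an integer $0\leq k<\abs{V}$. Then
\begin{align}\label{eq:discreteCL}
d_{h,c}=-\binom{k-\abs{V_+}}{k}.
\end{align}
If in addition $h$ changes sign, then $Au=he^u-c$ is solvable if and only if $c<\abs{V_+}$.
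\end{cor}

Up to sign, \eqref{eq:discreteCL} is \eqref{eq:CL} with $\Sigma$ replaced by the discrete space $V_+$.

\section{Preliminaries}\label{sec:pre}

We first record two properties of $\lambda$. Under (C) we write $\Phi(u)=\E(u)+\ip{f}{u}$. Under (L) we write $N_S=\set{v\in N:v=0\text{ on }S}$.

\begin{lem}\label{lem:lambda}\leavevmode
\begin{enumerate}[$(1)$]
\item Assume {\rm(C)} and $\lambda(S)>0$. Then $\Phi(v)\geq\kappa\norm{v}-C$ on $O_S$ for some $\kappa>0$.
\item Assume {\rm(L)}. Every critical $f$ is orthogonal to one of the nonzero spaces $N_S$, $S\subseteq W$. Hence, for fixed $W$, the critical $f$ lie in a finite union of hyperplanes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each unit vector $v\in O_S$ there is $u$ with $\ip{Au+f}{v}>0$. By compactness there are finitely many $u_i$ and $\kappa>0$ such that $\max_i\ip{Au_i+f}{v}\geq\kappa\norm{v}$ on $O_S$. Now use $\Phi(v)\geq\Phi(u_i)+\ip{Au_i+f}{v-u_i}$.

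(2) Suppose $\lambda(R)=0$. By \eqref{eq:gamma}, $\ip{f}{\cdot}$ is nonnegative on $N\cap O_R$ and vanishes at some nonzero $v\in N\cap O_R$. Put $S=W\cap\set{v=0}$, so that $v\in N_S$. If $w\in N_S$, then $tv\pm w\in N\cap O_R$ for large $t$. Hence $\ip{f}{w}=0$.
\end{proof}

Next we express (L1) and (L2) through the pointwise product $uAu$. Characterizations of this kind are classical (cf. \cite{Ing,CPS}).

\begin{lem}\label{lem:minors}
Assume {\rm(L)}. Then {\rm(L1)} holds if and only if $uAu\equiv0$ implies $u\in N$, and {\rm(L2)} holds if and only if $uAu\leq0$ implies $u\in N$. A self-adjoint operator satisfies {\rm(L2)} if and only if it is positive semi-definite.
\end{lem}

\begin{proof}
Let $T$ be free and $s\geq0$. If $u$ is supported in $T$ and $(A_T+s)u=0$, then $uAu=-su^2$. So the first implication gives $\det A_T\neq0$. The second gives $\det(A_T+s)\neq0$ for all $s\geq0$, and hence $\det A_T>0$.

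Conversely, suppose that some $u\notin N$ satisfies $uAu\equiv0$, respectively $uAu\leq0$. Choose such a $u$ with minimal support $T$. We claim that $T$ is free. Otherwise take a nonzero $w\in N$ supported in $T$, and take $s$ of least modulus such that $u+sw$ vanishes somewhere in $T$. Then $u(u+sw)\geq0$ and $A(u+sw)=Au$, so $u+sw$ contradicts minimality.

Now $(A_T+D)u=0$, where $D$ is diagonal with entries $D_x=-Au(x)/u(x)$. In the first case $D=0$, so (L1) fails. In the second case $D\geq0$ and
\begin{align*}
0=\det(A_T+D)=\sum_{R\subseteq T}\det A_R\prod_{x\in T\setminus R}D_x.
\end{align*}
All subsets of $T$ are free, so (L2) fails.

Finally, let $A$ be self-adjoint. If it is positive semi-definite, then $uAu\leq0$ gives $\ip{Au}{u}\leq0$ and so $u\in N$. If not, an eigenfunction with negative eigenvalue violates the second implication.
\end{proof}

We shall use the following known results.

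\begin{lem}\label{lem:known}\leavevmode
\begin{enumerate}[$(1)$]
\item {\rm(Khovanskii \cite{Kho})} The common zero set in $\R^n$ of finitely many polynomials in the coordinates and in exponentials of real linear forms has finitely many connected components.
\item {\rm(Curve selection, see \cite{BM})} A real analytic set that is not discrete contains a nonconstant real analytic arc.
\item {\rm(Ax \cite[Corollary 1]{Ax})} Let $y_1,\dots,y_k$, $k\geq1$, be real analytic functions on an interval that are linearly independent over $\mathbb{Q}$ modulo constants. Then $\mathbb{C}(y_1,\dots,y_k,e^{y_1},\dots,e^{y_k})$ has transcendence degree at least $k+1$ over $\mathbb{C}$.
\end{enumerate}
\end{lem}

\section{Blow-up analysis}\label{sec:blowup}

The following compactness result uses only the behavior of the nonlinearity at $\pm\infty$. It therefore also applies along the deformations of Section \ref{sec:degree}.

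\begin{theorem}\label{thm:compact}
Assume {\rm(C)} or {\rm(L1)}, and let $f$ be noncritical. Let $u_n\in\R^V$ and $m_n=Au_n+f$ satisfy the following conditions.
\begin{enumerate}[{\rm(a)}]
\item If $x\notin W$, then $m_n(x)\to0$. If $x\in W$, then $m_n(x)\to0$ along every subsequence on which $u_n(x)\to-\infty$.
\item $e^{u_n}\leq C(1+\abs{m_n})$ on $W$.
\end{enumerate}
Then $u_n$ is bounded.
\end{theorem}

\begin{proof}
Suppose that $\norm{u_n}\to\infty$. We may assume that each $u_n(x)$ has a limit in $[-\infty,+\infty]$. Put
\begin{align*}
S=\set{x\in W:\lim u_n(x)>-\infty},\qquad a_n=u_n\one_S,\qquad b_n=u_n-a_n.
\end{align*}
Then $b_n\in O_S$ for large $n$, and $m_n\to0$ outside $S$ by (a). Hence $\gamma(v)\geq\lim\ip{m_n}{v}=0$ for all $v\in O_S$. As $f$ is noncritical, $\lambda(S)>0$. Since $u_n$ is bounded below on $S$, (b) gives
\begin{align}\label{eq:a}
e^{\norm{a_n}}\leq C\Big(1+\int_S\abs{m_n}\dif\mu\Big).
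\end{align}

Assume (C). Let $\xi_n=\one_S\sgn m_n$. Convexity and Lemma \ref{lem:lambda}(1) give
\begin{align*}
\Phi(u_n)&\geq2\Phi(b_n/2)-\Phi(-a_n)\geq\kappa\norm{b_n}-C-\Phi(-a_n),\\
\Phi(a_n+\xi_n)&\geq\Phi(u_n)+\ip{m_n}{\xi_n-b_n}\geq\Phi(u_n)+\int_S\abs{m_n}\dif\mu-o(1)\norm{b_n}.
\end{align*}
Thus, for large $n$,
\begin{align*}
\int_S\abs{m_n}\dif\mu+\frac\kappa2\norm{b_n}\leq C+\Phi(-a_n)+\Phi(a_n+\xi_n).
\end{align*}
For every $\varepsilon>0$ we have $\Phi(u)\leq\varepsilon e^{\norm{u}}+C_\varepsilon$. By \eqref{eq:a}, the right side is therefore at most $C+\frac12\int_S\abs{m_n}\dif\mu$. So $b_n$ and $\int_S\abs{m_n}\dif\mu$ are bounded. By \eqref{eq:a}, so is $a_n$, a contradiction.

Assume (L1). Then $m_n=O(\norm{u_n})$, and \eqref{eq:a} gives $\norm{a_n}=O(\ln\norm{u_n})$. Hence $u_n/\norm{u_n}$ converges to a unit vector $v\in O_S$, and $Av=0$ outside $S$. Thus $vAv\equiv0$, and $v\in N$ by Lemma \ref{lem:minors}. But then $\gamma(v)=\ip{f}{v}=\ip{m_n}{v}\to0$, which contradicts $\lambda(S)>0$.
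\end{proof}

\begin{proof}[Proof of Theorem \ref{main:bound}]
(1) Put $\sigma=\sgn h$. The function $g$ vanishes outside $W$, and for $x\in W$,
\begin{align}\label{eq:g}
\lim_{t\to-\infty}g(x,t)=0,\qquad\sigma(x)g(x,t)\geq C^{-1}e^t-C\quad\text{for all }t\in\R.
\end{align}
If $u_n$ solves \eqref{eq:main} with $f_n$ in place of $f$, and $f_n\to f$, then $m_n=g(\cdot,u_n)+f-f_n$ satisfies (a) and (b). So $u_n$ is bounded.

(2) Otherwise there are data $h_n,f_n$ with a common set $W$, and solutions $u_n$, such that $t_n=\norm{u_n}\to\infty$ and the bracket in \eqref{eq:sharp} is $o(t_n)$. We may assume $u_n/t_n\to v$. For $m_n=h_ne^{u_n}$ we have
\begin{align*}
m_n/t_n\to Av,\qquad\ln\abs{m_n}=t_n(v+o(1))\ \text{ on }W.
\end{align*}
Hence $v\leq0$ on $W$. Outside $S=W\cap\set{v=0}$ we have $\abs{m_n}\leq e^{-\kappa t_n}$ for some $\kappa>0$ and all large $n$. Thus $vAv\equiv0$, and $v$ is a unit vector in $N\cap O_S$. Every unit vector $w\in N\cap O_S$ satisfies
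\begin{align*}
\abs{\ip{f_n}{w}}=\abs{\ip{m_n}{w}}\leq\mu(V)e^{-\kappa t_n}.
\end{align*}
By \eqref{eq:gamma}, $\ln(1/\delta_n)\geq\kappa t_n-C$, a contradiction.

(3) Suppose that there are infinitely many solutions. By Lemma \ref{lem:known}(1) and (2), there is a nonconstant real analytic arc of solutions. Regard each $u(x)$ as a function on this arc, and let $\mathbb{F}$ be the field that these functions generate over $\mathbb{C}$. Since $A_{V\setminus W}$ is invertible, the equations outside $W$ express $u|_{V\setminus W}$ as an affine function of $u|_W$. So $\mathbb{F}$ has a transcendence basis $u(x_1),\dots,u(x_a)$ with $x_i\in W$ and $a\geq1$.

Choose real numbers $\nu_1,\dots,\nu_b$, linearly independent over $\mathbb{Q}$, such that every $\alpha_j$ is an integer combination of them. The $ab$ functions $\nu_lu(x_i)$ are linearly independent over $\mathbb{Q}$ modulo constants. By Lemma \ref{lem:known}(3), the field $\mathbb{F}'$ obtained by adjoining their exponentials to $\mathbb{F}$ has transcendence degree at least $ab+1$ over $\mathbb{C}$.

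On the other hand, the equation at $x_i$ says that $\sum_jh_j(x_i)e^{\alpha_ju(x_i)}\in\mathbb{F}$. The $\alpha_j$ are distinct and nonzero, and the $h_j(x_i)$ are not all zero. Hence, for each $i$, the $b$ functions $e^{\nu_lu(x_i)}$ are algebraically dependent over $\mathbb{F}$. So $\mathbb{F}'$ has transcendence degree at most $a+a(b-1)=ab$, a contradiction.
\end{proof}

\begin{eg}
For \eqref{eq:KW} with $h\not\equiv0$ and $c\neq0$, the estimate \eqref{eq:sharp} gives
\begin{align*}
\norm{u}\leq C\Big(1+\abs{c}+\abs{\ln\abs{c}}+\max_W\abs{\ln\abs{h}}\Big),
\end{align*}
with $C$ depending only on the weighted graph. The solutions $u=\ln(c/h)$ for constant $h$ show that both logarithmic terms are of optimal order. If $c>0$ and $h$ is positive at one vertex and zero at another vertex $x$, then solutions exist by \eqref{eq:SW}. They satisfy $\Delta u(x)=c$, so the linear term is also of optimal order.
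\end{eg}

\begin{proof}[Proof of Theorem \ref{main:converse}$(1)$]
Suppose that (L1) fails. By Lemma \ref{lem:minors} there is $v\notin N$ that vanishes on $S_0=\set{Av\neq0}$. Choose $S_1\subseteq V\setminus S_0$ such that the restriction map $N_{S_0}\to\R^{S_1}$ is bijective, and put $W=S_0\cup S_1$. Then $V\setminus W$ is free. After subtracting an element of $N_{S_0}$ from $v$, we may assume $v=0$ on $W$. Since $1\in N$, there is likewise $\eta\in N$ with $\eta=1$ on $S_0$ and $\eta=0$ on $S_1$. The functions $u_t=tv+\eta\ln t$ are unbounded as $t\to\infty$, and
\begin{align*}
Au_t=tAv,\qquad e^{u_t}=t\ \text{ on }S_0,\qquad e^{u_t}=1\ \text{ on }S_1.
\end{align*}
They all solve $Au=he^u-f$ with $h=Av+\one_{S_1}$ and $f=\one_{S_1}$. So the conclusion of Theorem \ref{main:bound}(3) fails.

No nonzero element of $N$ vanishes on $W$. By Lemma \ref{lem:lambda}(2), we can therefore choose a noncritical $f$ with support exactly $W$. Then $Au_t=h_te^{u_t}-f$, where $h_t=Av+f/t$ on $S_0$ and $h_t=f$ elsewhere. The right side of \eqref{eq:sharp} stays bounded as $t\to\infty$, so \eqref{eq:sharp} fails too. The opposite implications are Theorem \ref{main:bound}.
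\end{proof}

\section{Brouwer degree}\label{sec:degree}

We prove Theorem \ref{main:degree} in three steps. We deform the equation to an obstacle problem, remove the vertices of $V_+$ one at a time, and compute the degrees that remain. Critical data are treated afterwards. In the next three lemmas, (C) or (L1) holds and $f$ is noncritical.

Let $\pi z=\min\set{z,0}$ on $W$ and $\pi z=z$ outside $W$. For $S\subseteq W$, identify $\R^{V\setminus S}$ with the functions vanishing on $S$. For $\sigma\in\R^V$ with $\abs{\sigma}=1$ on $W$, define
\begin{align*}
\Psi_{S,\sigma}:\R^{V\setminus S}\to\R^{V\setminus S},\qquad\Psi_{S,\sigma}(z)=\big(A(\pi z)+f-\sigma(z-\pi z)\big)\big|_{V\setminus S}.
\end{align*}
The values of $\sigma$ outside $W\setminus S$ play no role. At a zero of this map, $u=\pi z$ lies in $O_S$, and $Au+f$ vanishes outside $W$ and wherever $u<0$. Theorem \ref{thm:compact} bounds $u$, and the equation then bounds $z-u$. So $\deg\Psi_{S,\sigma}$ is defined. Put $D(S)=\deg\Psi_{S,-1}$.

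\begin{lem}\label{lem:deform}
We have $d_{g,f}=\deg\Psi_{\emptyset,\sigma}$ with $\sigma=\sgn h$.
\end{lem}

\begin{proof}
The functions $(1-s)g(x,t)+s\sigma(x)e^t$ satisfy \eqref{eq:g} uniformly in $s\in[0,1]$. By Theorem \ref{thm:compact} and homotopy invariance, $d_{g,f}=d_{\sigma,f}$.

Let $\theta:\R\to\R$ be the inverse of $t\mapsto t+e^t$. For $s\in[0,1]$ put $\pi_sz=s\theta(z)+(1-s)\pi z$ on $W$ and $\pi_sz=z$ elsewhere. Consider the maps
\begin{align*}
z\mapsto A(\pi_sz)+f-\sigma(z-\pi_sz).
\end{align*}
For $s=0$ this is $\Psi_{\emptyset,\sigma}$. For $s=1$ it is $F_{\sigma,f}\circ\pi_1$, and $\pi_1$ is an orientation preserving homeomorphism. It remains to bound the zeros uniformly in $s$.

At a zero put $u=\pi_sz$ and $m=Au+f$. Then $m=0$ outside $W$, while on $W$
\begin{align*}
\abs{m}=z-u=se^{\theta(z)}+(1-s)\max\set{z,0}.
\end{align*}
If $u(x)\to-\infty$ along a sequence of zeros, then $z(x)\to-\infty$ and so $m(x)\to0$. At a vertex of $W$ where $u>0$ we have $u\leq\theta(z)$, and so $\abs{m}\geq z-\theta(z)=e^{\theta(z)}\geq e^u$. Theorem \ref{thm:compact} now bounds $u$, hence $m$, and hence $z=u+\abs{m}$.
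\end{proof}

\begin{lem}\label{lem:exchange}
We have $d_{g,f}=\sum_{S\subseteq V_+}(-1)^{\abs{S}}D(S)$.
\end{lem}

\begin{proof}
Fix $S\subseteq W$, a vertex $x\in W\setminus S$, and the values of $\sigma$ away from $x$. Let $\Psi_\pm$ be $\Psi_{S,\sigma}$ with $\sigma(x)=\pm1$, and let $\Psi'=\Psi_{S\cup\set{x},\sigma}$. We claim that
\begin{align}\label{eq:exchange}
\deg\Psi_+=\deg\Psi_--\deg\Psi'.
\end{align}
The lemma follows from Lemma \ref{lem:deform} by applying \eqref{eq:exchange} at each vertex of $V_+$ in turn.

Write $z=(y,t)$ with $t=z(x)$. The maps $\Psi_\pm$ agree for $t\leq0$. For $t\geq0$,
\begin{align*}
\Psi_\pm(y,t)=\big(\Psi'(y),b(y)\mp t\big)
\end{align*}
with a continuous function $b$. Choose $M>0$ such that $\abs{b}<M$ on the compact zero set of $\Psi'$. Define a continuous map $\tilde\Psi$ by
\begin{align*}
\tilde\Psi=\Psi_+\ \text{ for }t\leq M,\qquad\tilde\Psi(y,t)=\big(\Psi'(y),b(y)+t-2M\big)\ \text{ for }t\geq M.
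\end{align*}
The map $\Psi_+$ has no zeros with $t\geq M$, so the zeros of $\tilde\Psi$ with $t\leq M$ contribute $\deg\Psi_+$. Its other zeros have $M<t<3M$, and this remains true if $b$ is replaced by $sb$ with $0\leq s\leq1$. By the product formula they contribute $\deg\Psi'$. Thus $\deg\tilde\Psi=\deg\Psi_++\deg\Psi'$.

A zero of a convex combination of $\tilde\Psi$ and $\Psi_-$ either is a zero of $\Psi_-$ with $t\leq0$, or satisfies $\Psi'(y)=0$ and $0<t<3M$. These zeros are bounded, so $\deg\tilde\Psi=\deg\Psi_-$. This proves \eqref{eq:exchange}.
\end{proof}

\begin{lem}\label{lem:obstacle}
If $\lambda(S)<0$, then $D(S)=0$. If $\lambda(S)>0$ and {\rm(C)} or {\rm(L2)} holds, then $D(S)=1$.
\end{lem}

\begin{proof}
The function $z-\pi z$ is nonnegative and supported in $W$. So if $\Psi_{S,-1}(z)=0$, then every $v\in O_S$ satisfies
\begin{align*}
\gamma(v)\geq\ip{A(\pi z)+f}{v}=-\ip{z-\pi z}{v}\geq0.
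\end{align*}
Hence $\Psi_{S,-1}$ has no zero when $\lambda(S)<0$.

Let $\lambda(S)>0$. We claim that $U=\set{u\in O_S:u(Au+f)\leq0}$ is bounded. Under (C), every $u\in U$ satisfies $\Phi(u)\leq\Phi(0)+\ip{Au+f}{u}\leq\Phi(0)$, and Lemma \ref{lem:lambda}(1) applies. Under (L2), suppose that $u_n\in U$, $\norm{u_n}\to\infty$ and $u_n/\norm{u_n}\to v\in O_S$. Then $vAv\leq0$, so $v\in N$. For large $n$, $u_n$ has the sign of $v$ on the support of $v$. Hence $\gamma(v)=\ip{Au_n+f}{v}\leq0$, a contradiction. This proves the claim.

The maps
\begin{align*}
z\mapsto\big(s(A(\pi z)+f)+(1-s)\pi z+z-\pi z\big)\big|_{V\setminus S},\qquad0\leq s\leq1,
\end{align*}
join the identity to $\Psi_{S,-1}$. At a zero with $s>0$, multiply by $u=\pi z$ and use $u(z-u)\equiv0$. This gives $u\in U$. So $u$ is bounded, and by the equation so is $z$. Therefore $D(S)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:degree}]
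Lemmas \ref{lem:exchange} and \ref{lem:obstacle} give \eqref{eq:degree}. If $V_+\neq\emptyset$, then $\sum_{S\subseteq V_+}(-1)^{\abs{S}}=0$, so the right side of \eqref{eq:degree} equals $\tilde\chi(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:converse}$(2)$]
Sufficiency of (L2) has been proved, and the statement on self-adjoint operators is in Lemma \ref{lem:minors}. Suppose that \eqref{eq:sharp} and \eqref{eq:degree} always hold. By part (1), so does (L1). Let $T$ be free, put $W=V\setminus T$, and fix a noncritical $f$. For $R\subseteq W$ take $h=\one_R-\one_{W\setminus R}$. Comparing \eqref{eq:degree} with Lemma \ref{lem:exchange} gives
\begin{align*}
\sum_{S\subseteq R}(-1)^{\abs{S}}\left(D(S)-\one_{\set{\lambda(S)>0}}\right)=0.
\end{align*}
By induction on $\abs{R}$, every term vanishes. Since $T$ is free, $N\cap O_W=\set{0}$ and $\lambda(W)=+\infty$. Thus $D(W)=1$. But $\Psi_{W,-1}(z)=A_Tz+f|_T$, so $\det A_T>0$.
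\end{proof}

\begin{eg}\label{eg:growth}
Let $V$ be one point, $h=1$ and $f=0$. If $Au=u+2e^u$, then the energy is convex and $O(e^{\abs{u}})$, and $\lambda\equiv+\infty$. The right side of \eqref{eq:degree} is $0$, while $F_{h,f}(u)=u+e^u$ has degree $1$. So $o$ cannot be replaced by $O$ in (C).

If $Au=\min\set{e^u,1}$, then (C) holds, $f$ is critical, and every $u\leq0$ is a solution. So under (C) alone the degree need not exist for critical data.
\end{eg}

\begin{proof}[Proof of Theorem \ref{main:flat}]
In both parts, $A$ is positively homogeneous of some degree $q>0$, it is unchanged by adding constants to $u$, its values have mean zero, and $vAv\equiv0$ only for constant $v$. In particular $\norm{w}^q\leq C\norm{Aw}$ for $w$ of mean zero.

Let $Au_n=g(\cdot,u_n)-c_n$ with $\abs{c_n}\leq1$ and $t_n=\norm{u_n}\to\infty$. We may assume $u_n/t_n\to v$, so that $g(\cdot,u_n)/t_n^q\to Av$. By \eqref{eq:g}, $v\leq0$ on $W$ and $vAv\equiv0$. As $W\neq\emptyset$, it follows that $v\equiv-1$. Hence $g(\cdot,u_n)\to0$, and integration gives $c_n\to0$. Write $u_n=\tau_n+w_n$ with $\tau_n\in\R$ and $w_n$ of mean zero. Then $Aw_n\to0$, and we obtain
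\begin{align}\label{eq:escape}
\tau_n\to-\infty,\qquad w_n\to0.
\end{align}

(1) If $\beta(\tau)=0$, then $\tau+w_\tau$ solves \eqref{eq:main} with $f=0$. By Theorem \ref{main:bound}(3), this happens for finitely many $\tau$. So $\epsilon$ exists. By \eqref{eq:escape}, every sequence as above has $c_n=\beta(\tau_n)$ for large $n$, and so $c_n$ has sign $\epsilon$. The solutions are therefore uniformly bounded for $c$ in the closed interval between $0$ and $-\epsilon$. Hence $d_{g,0}=d_{g,-\epsilon}$.

(2) Taking $u=tv$ with $t\to\infty$ shows that $\gamma(v)=+\infty$ for nonconstant $v$. Thus \eqref{eq:lambda} holds, and Theorem \ref{main:bound}(1) and \eqref{eq:scalar} settle the case $c\neq0$. For a sequence as above,
\begin{align*}
c_n\mu(V)=e^{\tau_n}\int_Vhe^{w_n}\dif\mu.
\end{align*}
If $\int_Vh\dif\mu\neq0$, then $c_n$ eventually has the sign of this integral. If $\int_Vh\dif\mu=0$, then $Aw_n=e^{\tau_n}(h+o(1))$. In that case we may assume $e^{-\tau_n/q}w_n\to y$, where $Ay=h$. The function $y$ is not constant, and so for large $n$
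\begin{align*}
\int_Vhe^{w_n}\dif\mu=e^{\tau_n/q}\big(\ip{Ay}{y}+o(1)\big)>0.
\end{align*}
Thus the solutions are uniformly bounded for $c\in[0,1]$ if $\int_Vh\dif\mu<0$, and for $c\in[-1,0]$ otherwise. In the first case $d_{h,0}=d_{h,1}$. In the second case $\max_Vh>0$, and $d_{h,0}=d_{h,-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:roots}]
Here $A$ is positive semi-definite and $N$ consists of the affine functions of $j$. As $\pm\ell\in W$, the set $V\setminus W$ is free, and $d_{h,0}$ is defined. A nonzero element of $N\cap O_\emptyset$ is negative everywhere, except possibly at one endpoint. So every constant $c>0$ is noncritical, $K=\set{\emptyset}$, and $d_{h,c}=-1$.

For $c>0$ write $u(j)=\ln c+a+jb+w(j)$ with $w\in N^\perp$, and put $Q(j)=1-h(j)e^{a+jb+w(j)}$. Then $F_{h,c}(u)=Aw+cQ$. Let $P$ be the orthogonal projection onto $N^\perp$. The functions $1$ and $j$ are orthogonal. So, after changes of coordinates that preserve degrees, $F_{h,c}$ becomes
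\begin{align*}
\Theta_c(w,a,b)=\Big(Aw+cPQ,\ \sum_jQ(j),\ \sum_jjQ(j)\Big).
\end{align*}
This map is also defined for $c=0$. The zeros of $\Theta_0$ are the finitely many points with $w=0$, $H'(b)=0$ and $e^aH(b)=2\ell+1$.

Let $u_n$ be solutions with $c_n\searrow0$, $\norm{u_n}\to\infty$ and $u_n/\norm{u_n}\to v$. Since $he^{u_n}/\norm{u_n}\to Av$, we have $v\leq0$ on $W$ and $vAv\equiv0$, so $v\in N\cap O_\emptyset$. Hence $he^{u_n}\to0$ at all vertices but at most one. Its sum over $V$ is $(2\ell+1)c_n$, so $he^{u_n}\to0$ everywhere, and $w_n\to0$. The last two equations read
\begin{align*}
e^{a_n}\sum_jh(j)e^{jb_n+w_n(j)}=2\ell+1,\qquad\sum_jjh(j)e^{jb_n+w_n(j)}=0.
\end{align*}
As $h(\pm\ell)<0$, the first one bounds $b_n$. A limit $b$ satisfies $H'(b)=0$ and $H(b)\geq0$, and $H(b)>0$ because the zeros of $H$ are simple. So $a_n$ converges too, and $(w_n,a_n,b_n)$ tends to a zero of $\Theta_0$.

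Consequently, for small $c$, every zero of $F_{h,c}$ either is close to a zero of $F_{h,0}$, or has coordinates $(w,a,b)$ close to a zero of $\Theta_0$. The two possibilities exclude each other since $\ln c\to-\infty$. Additivity and continuity of the degree give
\begin{align*}
-1=d_{h,c}=d_{h,0}+\deg\Theta_0.
\end{align*}

Replacing $w$ by $sw$ in $Q$, $0\leq s\leq1$, does not change the zeros of $\Theta_0$, and $A$ is positive definite on $N^\perp$. So $\deg\Theta_0$ is the degree of
\begin{align*}
(a,b)\mapsto\big(2\ell+1-e^aH(b),\,-e^aH'(b)\big).
\end{align*}
The set $\set{H>0}$ consists of $k$ bounded intervals. In each of them choose a subinterval $[b_1,b_2]$ containing all its critical points, with $H'(b_1)>0>H'(b_2)$. Consider $[-R,R]\times[b_1,b_2]$ for large $R$. The first component is positive for $a=-R$ and negative for $a=R$. The second is negative for $b=b_1$ and positive for $b=b_2$. So each rectangle contributes $-1$, and $\deg\Theta_0=-k$.
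\end{proof}

\section{Existence results}\label{sec:existence}

We now compute $\lambda$ for specific operators. Whenever the resulting degree is nonzero, the equation has a solution.

\begin{proof}[Proof of Corollary \ref{cor:toda}]
Regard $u=(u_1,\dots,u_k)$ as a function on $V\times\set{1,\dots,k}$, with measure $D_{ii}\mu_x$ at $(x,i)$. The hypothesis on $B$ gives $\det B>0$. Multiplying \eqref{eq:toda} by $B^{-1}$ therefore preserves the degree. It produces a Kazdan-Warner equation with $(Au)_i=-\sum_j(B^{-1})_{ij}\Delta u_j$. The kernel $N$ consists of the tuples of constants, and the range is $N^\perp$.

For an edge $xy$ let $\eta_{xy}=B^{-1}(u(x)-u(y))\in\R^k$. Green's formula gives
\begin{align*}
\ip{Au}{u}=\sum_{xy\in E}\omega_{xy}\,\eta_{xy}^TB^TD\eta_{xy},
\end{align*}
which is positive for $u\notin N$. By Lemma \ref{lem:minors}, (L2) holds.

Write $S=\bigcup_iS_i\times\set{i}$. Then $N\cap O_S$ consists of the tuples of nonpositive constants whose $i$-th entry is zero whenever $S_i\neq\emptyset$. So $\lambda(S)>0$ if $c_i<0$ for every $i$ with $S_i=\emptyset$, and $\lambda(S)<0$ otherwise. The data are noncritical, and \eqref{eq:degree} factors as
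\begin{align*}
\prod_{i=1}^k\Big(\one_{\set{c_i<0}}+\sum_{\emptyset\neq S_i\subseteq\set{h_i>0}}(-1)^{\abs{S_i}}\Big)=\prod_{i=1}^k\left(\one_{\set{c_i<0}}-\one_{\set{\max_Vh_i>0}}\right).
\end{align*}
If all $c_i$ are positive and every $h_i$ is positive somewhere, the degree is $(-1)^k$. Conversely, every solution satisfies $\int_Vh_ie^{u_i}\dif\mu=c_i\mu(V)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mc}]
Condition (C) holds with $\E(u)=\sum_{xy\in E}\omega_{xy}\sqrt{1+(u(x)-u(y))^2}$. We have
\begin{align*}
\gamma(v)=\sum_{xy\in E}\omega_{xy}\abs{v(x)-v(y)}+c\int_Vv\dif\mu,
\end{align*}
the supremum being approached along $u=tv$. For a unit vector $v\in O_S$ and $0<t<1$, the set $T_t=\set{v<-t}$ is a nonempty subset of $V\setminus S$, and
\begin{align*}
\gamma(v)=\int_0^1\big(\omega(\partial T_t)-c\mu(T_t)\big)\dif t.
\end{align*}
Taking also $v=-\one_T$, we see that $\lambda(S)$ is the infimum of $\omega(\partial T)-c\mu(T)$ over nonempty $T\subseteq V\setminus S$. So $\lambda(S)$ has the sign of $\mathfrak{c}(S)-c$, and the first formula follows.

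On the complete graph, $\omega(\partial T)/\mu(T)=\abs{V}-\abs{T}$. Hence $\mathfrak{c}(S)=\abs{S}$ for $S\neq V$, and $K$ consists of the subsets of $V_+$ with at most $k$ elements. With $n=\abs{V_+}$,
\begin{align*}
d_{h,c}=-\sum_{j=0}^k(-1)^j\binom{n}{j}=-(-1)^k\binom{n-1}{k}=-\binom{k-n}{k}.
\end{align*}
This is nonzero if $c<n$. Conversely, suppose that $T=V\setminus V_+$ is nonempty and that $u$ is a solution. Summing the equation over $T$ gives $c\abs{T}<-\sum_TAu<n\abs{T}$, so $c<n$.
\end{proof}

Finally, there is no restriction on the complex in Theorem \ref{main:degree}, even for linear equations.

\begin{eg}
Let a simplicial complex on a nonempty finite set $U$ have maximal faces $U_1,\dots,U_k$. Put $V=U\sqcup\set{1,\dots,k}$ and $\mu\equiv1$. Let $v_i$ be the indicator of $\set{i}\cup(U\setminus U_i)$, let $N$ be the span of the $v_i$, and let $A$ be the orthogonal projection onto $N^\perp$. Take $f=1$, $h=1$ on $U$, and $h=-1$ elsewhere.

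Then $N\cap O_\emptyset=\set{\sum_it_iv_i:t_i\leq0}$, and $\ip{f}{\cdot}$ is negative on its nonzero elements. So $f$ is noncritical. For $S\subseteq U$, we have $N\cap O_S\neq\set{0}$ if and only if $S\subseteq U_i$ for some $i$. Thus $K$ is the given complex. In particular, every integer is the degree of a Kazdan-Warner equation with a positive semi-definite operator.
\end{eg}

\end{document}
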